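\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\Om{\varOmega}
\def\bOm{\overline{\varOmega}}
\def\pOm{\partial\varOmega}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cC{\mathcal C}
\def\e{\mathrm e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Metastability and vanishing viscosity]{Metastability and the vanishing viscosity limit for convex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamilton--Jacobi equation, vanishing viscosity, selection problem, metastability}
\subjclass[2020]{Primary 35B40; Secondary 35B25, 35F21, 49L25}

\begin{document}

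\begin{abstract}
We find the small viscosity limit, on exponentially long time scales, of viscous Hamilton--Jacobi equations in a bounded domain, for Tonelli Hamiltonians with nonnegative running cost. In particular, the solutions of the Dirichlet problem converge, although the limit equation may have infinitely many solutions. They converge to the largest subsolution which lies below the boundary data and is locally constant on an open set determined by the linearized equation. The only hypothesis on the dynamics is that the Mather quotient has zero length. It is always satisfied in dimensions one and two and, for $C^4$ Hamiltonians, in dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the limit, as $\ep\to0$ and at times of order $\e^{\lambda/\ep}$, of the solution $u^\ep$ of
\begin{equation}\label{par}
u_t+H(x,Du)=\ep\tr[a(x)D^2u]\ \text{ in } Q:=\Om\times(0,\infty),\qquad u=g\ \text{ on }\partial_{\rm p}Q,
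\end{equation}
and about the limit of the solution $v^\ep$ of
\begin{equation}\label{ell}
H(x,Dv)=\ep\tr[a(x)D^2v]\ \text{ in }\Om,\qquad v=g\ \text{ on }\pOm .
\end{equation}
Here $\partial_{\rm p}Q$ is the parabolic boundary, $g\in C(\bOm)$, and $H$ is convex in $p$ with $H(x,0)\le0$. These are the equations of exit time control problems with small noise and nonnegative running cost. We write
\[
H(x,p)=-\ell(x)-b(x)\cdot p+f(x,p),\qquad \ell:=-H(\cdot,0),\quad b:=-D_pH(\cdot,0).
\]
Then $\ell,f\ge0$, and \eqref{par} is the equation with drift
\[
u_t=L_\ep u+\ell-f(x,Du),\qquad L_\ep:=\ep\tr[aD^2]+b\cdot D .
\]

If $\ell$ vanishes on an orbit of $b$ that remains in $\Om$, the Dirichlet problem for $H(x,Dv)=0$ has in general many solutions. The question is whether the viscosity selects one of them. Our answer, in rough terms, is that it does. The operator $L_\ep$ and the support of $\ell$ determine some open sets, which we call lakes, and $v^\ep$ converges to the largest subsolution that is below $g$ on $\pOm$ and constant on each lake. The same lakes, filled to depth at most $\lambda$, give the limit of $u^\ep(\cdot,\e^{\lambda/\ep})$.

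For linear equations the problem goes back to Freidlin and Wentzell \cite{FW}. Ishii and Souganidis \cite{IS1}, whose work is our starting point, gave a pde treatment of a drift with one stable point. They allowed a nonlinearity bounded by $M(\ep)|p|$ with $M(\ep)\to0$, which does not change the limit. Diffusion coefficients depending on $u$ are studied in \cite{FK,IS2}, and sharp results for linear equations with several wells and a Gibbs invariant measure are in \cite{LLS}.

For a nonlinearity of order one, the closest earlier work is that of Eizenberg \cite{E1,E2}. He studied elliptic perturbations of convex Hamiltonians whose Lagrangian vanishes along a flow, under specific conditions on that flow. Quadratic Hamiltonians arising in the exit problem are treated by pde methods in \cite{Pe,CCS}. When $\ell=0$, $f=ap\cdot p$ and there are finitely many limit sets, the Hopf--Cole transform reduces \eqref{ell} to the setting of \cite[Chap.~6]{FW}. We know of no earlier convergence theorem for general convex Hamiltonians and general dynamics.

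The result may be compared with the selection problem on the torus. There the vanishing discount limit always exists for convex coercive Hamiltonians \cite{DFIZ}. The vanishing viscosity limit exists under hyperbolicity and genericity assumptions \cite{AIPS}, but may fail to exist even in one dimension \cite{LTY,MNT}. We need no assumption of either kind.

We now state the hypotheses, which are in force throughout.
\begin{itemize}
\item[(A1)] $\Om\subset\R^n$ is bounded, open and connected, with $C^3$ boundary. The symmetric matrix $a$ is of class $C^2$ and positive definite on $\bOm$.
\item[(A2)] $H\in C^2(\R^n\times\R^n)$, $D_p^2H>0$, and $H(x,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly on $\bOm$.
\item[(A3)] $H(x,0)\le0$ on $\bOm$.
\end{itemize}
Let $X(t;x)$ be the flow of $b$. Let $\cM$ be the closure of the union of the compact minimal sets of this flow which lie in $\{x\in\bOm:\ell(x)=0\}$. The quasi-potential is
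\[
V(x,y):=\inf\int_0^T\Big(\tfrac14a(\xi)^{-1}(\dot\xi-b(\xi))\cdot(\dot\xi-b(\xi))+\ell(\xi)\Big)dt,
\]
the infimum being over $T>0$ and Lipschitz paths $\xi:[0,T]\to\bOm$ from $x$ to $y$. Its Hamiltonian is
\[
H_0(x,p):=a(x)p\cdot p-b(x)\cdot p-\ell(x).
\]
\begin{itemize}
\item[(A4)] With the pseudo-metric $\delta_M(x,y):=V(x,y)+V(y,x)$, the set $\cM$ has zero one-dimensional Hausdorff measure.
\end{itemize}
This is the condition on the Mather quotient studied in \cite{Ma,FFR}. By Proposition \ref{prop:sard} below it is no restriction in low dimensions.

If $H$ is superquadratic, the boundary values may be lost. We therefore let $u^\ep$ and $v^\ep$ be the largest upper semicontinuous viscosity subsolutions of \eqref{par} and \eqref{ell} which do not exceed $g$ on $\partial_{\rm p}Q$ and $\pOm$ respectively. They always exist (see Section \ref{sec:up}), and they are the classical solutions whenever there are such.

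Next we define the lakes. Set $\varGamma:=\pOm\cup\supp\ell$. For $\lambda\ge0$, Theorem \ref{thm:green} shows that exactly one function $h=h_\lambda$ on $\bOm$ has the following two properties. First,
\begin{equation}\label{h1}
h(y)=\max_{x\in\cM}\,(h(x)-V(x,y))_+\quad\text{for all }y\in\bOm .
\end{equation}
Second, whenever $\cM$ is the disjoint union of compact sets $A\ne\emptyset$ and $A'$,
\begin{equation}\label{h2}
\max_{x\in A}\big(h(x)-\lambda\wedge V(x,A'\cup\varGamma)\big)=\max_{x\in A'}\,(h(x)-V(x,A))_+ .
\end{equation}
Condition \eqref{h2} says that, on the exponential scale, as much mass leaves $A$ as enters it or is created there. For $\lambda\ge\max V$ the conditions do not involve $\lambda$, and we call their solution $h_\infty$. Set
\[
G_\lambda:=\{h_\lambda>0\},\qquad S_\lambda:=\{h_\lambda=\lambda\},\qquad \varLambda(x):=\sup\{\lambda:x\in S_\lambda\}.
\]
The \emph{lakes} of $G_\lambda$ are its connected components. The name comes from the case $b=-aDP$, in which one may picture the graph of $P$ flooded and drained at $\varGamma$. The positive values of $\varLambda$ form the \emph{critical set} $\cC$.

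Let $\cF_\lambda$ be the set of Lipschitz functions $\psi$ on $\bOm$ which satisfy $H(x,D\psi)\le0$ a.e.\ and are constant on each lake of $G_\lambda$, and let
\[
d_\lambda(x,y):=\max\{\psi(x)-\psi(y):\psi\in\cF_\lambda\}.
\]
Since $G_0=\emptyset$, $d_0$ is the usual intrinsic distance of $H$, and $d_\lambda$ is this distance with each lake collapsed to a point. For $\lambda\in[0,\infty]$ define $U(\cdot,\lambda):=E_\lambda\wedge I_\lambda$, where
\begin{equation}\label{U}
\begin{aligned}
E_\lambda(x)&:=\min_{y\in\pOm}\big(d_\lambda(x,y)+g(y)\big),\\
I_\lambda(x)&:=\inf\Big\{\sum_{j=1}^Nd_{\lambda_j}(y_{j-1},y_j)+g(y_N)\Big\}.
\end{aligned}
\end{equation}
The infimum is over $N\ge1$, $\lambda=\lambda_1\ge\dots\ge\lambda_N=0$, $y_0=x$ and $y_j\in S_{\lambda_j}$. It is $+\infty$ if $S_\lambda=\emptyset$, which is the case for all large $\lambda$.

We can now state the main result.

\begin{thm}\label{thm:main}
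Assume {\rm(A1)--(A4)} and let $g\in C(\bOm)$.
\begin{enumerate}
\item[(i)] As $\ep\to0$, $v^\ep$ converges locally uniformly in $\Om$ to $E_\infty$. This is the largest subsolution of $H(x,Dv)=0$ which does not exceed $g$ on $\pOm$ and is constant on each lake of $G_\infty$.
\item[(ii)] The set $\cC$ is bounded and has no accumulation point other than $0$. If $\lambda\in(0,\infty]\setminus\cC$ and $\ep\log t_\ep\to\lambda$, then
\[
\lim_{\ep\to0}u^\ep(\cdot,t_\ep)=U(\cdot,\lambda)\quad\text{locally uniformly in }\Om .
\]
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:sard}
Under {\rm(A1)--(A3)}, condition {\rm(A4)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\cM$ is a countable union of sets of $\delta_M$-diameter zero.
\item[(b)] $n\le2$.
\item[(c)] $n=3$ and $H\in C^4$.
\end{enumerate}
\end{prop}

Thus, for $n\le3$, the vanishing viscosity limit exists for every smooth Tonelli Hamiltonian with $H(x,0)\le0$. There may be infinitely many attractors, the drift may be chaotic, and it may point in any direction on $\pOm$. Case (a) contains the finiteness condition of \cite[Chap.~6]{FW}. We do not address what happens when (A4) fails.

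As an example, let $\ell=0$ and let $b$ be as in \cite{IS1}: the origin is globally asymptotically stable and $b$ points into $\Om$ on $\pOm$. With $m_0:=V(0,\pOm)$ we get $h_\lambda=(\lambda\wedge m_0-V(0,\cdot))_+$ and $\cC=\{m_0\}$. If
\[
c(\lambda):=\inf\{d_0(z,y)+g(y):\ V(0,z)<\lambda\wedge m_0,\ y\in\pOm\},
\]
then
\[
\lim_{\ep\to0}u^\ep(0,\e^{\lambda/\ep})=
\begin{cases}
c(\lambda)\wedge\min_{\bOm}\,(d_0(0,\cdot)+g)&\text{if }0<\lambda<m_0,\\
c(m_0)&\text{if }\lambda>m_0 .
\end{cases}
\]
In contrast with the linear case, the limit may change over a whole interval of time scales. Also, no condition on $g$ is needed at the points where $V(0,\cdot)$ is minimal on $\pOm$.

Formula \eqref{U} has a heuristic meaning, which the proofs do not use. A controller with time $\e^{\lambda/\ep}$ at his disposal can wait for the noise to carry him to any point of his lake, and this costs nothing in the limit. He either exits, which gives $E_\lambda$, or stays inside until the horizon. In the second case he must wait in wells deep enough to hold him for the remaining time, which gives $I_\lambda$.

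The paper is organized as follows. Section \ref{sec:sub} contains a smoothing lemma for subsolutions. In Section \ref{sec:green} we identify $h_\lambda$ as the exponential size of a Green function. Integrating the nonlinear equation against that function, in the spirit of Evans' adjoint method \cite{Ev}, shows that every limit is constant on the lakes. Section \ref{sec:cor} proves the converse, which is the main step: every element of $\cF_\lambda$ is close to a viscous subsolution whose error is much smaller than $\e^{-\lambda/\ep}$. Sections \ref{sec:low} and \ref{sec:up} contain the lower and upper bounds, and Section \ref{sec:pf} concludes. Proposition \ref{prop:sard} is proved in the Appendix.

\smallskip
\noindent\emph{Notation and terminology.} We write $V(x,E):=\min_{y\in E}V(x,y)$ and $\varrho:=\dist(\cdot,\pOm)$. A maximum of positive parts over the empty set is $0$. Supports are taken in $\bOm$, and $\|\cdot\|$ is the sup norm. The constants $C,c>0$ do not depend on $\ep$, and inequalities involving $\ep$ are asserted for all small $\ep$. We set
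\[
\cH_\ep[v]:=H(x,Dv)-\ep\tr[aD^2v].
\]
For viscosity solutions and relaxed limits we refer to \cite{BC,BP,CIL}, and for the standard elliptic and parabolic theory to \cite{GT,LSU}.

\section{Subsolutions and a smooth approximation}\label{sec:sub}

We recall some standard facts \cite{BC,FS}. The set $\cF_0$ consists of the viscosity subsolutions of $H(x,D\psi)=0$, and it is equi-Lipschitz and closed under uniform limits. A function $\psi$ belongs to $\cF_\lambda$ if and only if $\psi(x)-\psi(y)\le d_\lambda(x,y)$ for all $x,y$. In the same way, the subsolutions for $H_0$ are the functions with $\psi(x)-\psi(y)\le V(x,y)$.

By (A2),
\begin{equation}\label{f}
f(x,p)\ge c\,(|p|^2\wedge|p|).
\end{equation}
Hence there is $c\in(0,1)$ such that $H(x,p)\le0$ implies $H_0(x,cp)\le0$. Every $\psi\in\cF_0$ is therefore Lipschitz for $\delta_M$, and (A4) gives that
\begin{equation}\label{null}
\psi(\cM)\ \text{ is a compact set of Lebesgue measure zero.}
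\end{equation}

The next lemma is a variant of the construction of strict subsolutions in \cite{FS} and \cite[Sec.~2]{IS1}.

\begin{lem}\label{lem:smooth}
Let $k\in C(\bOm)$ be nonnegative, and positive on $\cM$. For every $\psi\in\cF_0$ and $\eta>0$ there is $\phi\in C^\infty(\bOm)$ with $\|\phi-\psi\|<\eta$ and $H(x,D\phi)<k$ on $\bOm$.
\end{lem}

\begin{proof}
We may assume that $b$ has compact support in $\R^n$. Choose $q\in C^\infty(\R^n)$ with $q\ge0$ and $q\le\ell+k$ on $\bOm$, which vanishes exactly on $\{x\in\bOm:\ell+k=0\}$. No forward orbit stays in this set, since its limit set would contain a minimal set on which $\ell=k=0$. By compactness there is $T>0$ such that
\[
\bar q:=\frac1T\int_0^Tq(X(t;\cdot))\,dt\ge c>0\quad\text{on }\bOm .
\]
The $C^1$ function $\phi_1:=T^{-1}\int_0^T(T-t)\,q(X(t;\cdot))\,dt$ satisfies $b\cdot D\phi_1=\bar q-q$. For a small fixed $s>0$ we get
\[
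H(x,sD\phi_1)\le-\ell+s(\ell+k)-sc+Cs^2\le k-sc/2 .
\]

Next compose $\psi$ with a diffeomorphism which is $C^1$-close to the identity and maps $\bOm$ into $\Om$, and mollify. By Jensen's inequality this gives smooth functions $\psi_j\to\psi$ with $H(x,D\psi_j)\le o(1)$ uniformly. By convexity, $(1-s')\psi_j+s's\phi_1$ satisfies both strict inequalities if $s'$ is small and then $j$ is large. A $C^1$-small smoothing preserves them.
\end{proof}

Lemma \ref{lem:smooth} and Proposition \ref{prop:cor} below also hold with $H_0$ in place of $H$, with the same proofs.

\section{The Green function and the lakes}\label{sec:green}

Let $\lambda\in[0,\infty)$, $\gamma:=\e^{-\lambda/\ep}$ and $\cL_\ep:=L_\ep-\ell/\ep$. We denote by $R_\lambda r$ the solution of
\[
\gamma z-\cL_\ep z=r\ \text{ in }\Om,\qquad z=0\ \text{ on }\pOm .
\]
Let $m=m_\lambda$ solve the adjoint problem $\gamma m-\cL_\ep^*m=1$ in $\Om$, $m=0$ on $\pOm$. Then $m\ge0$, $m\in W^{2,p}(\Om)$ for all $p<\infty$, and
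\begin{equation}\label{dual}
\int_\Om R_\lambda r=\int_\Om m\,r,\qquad \gamma\int_\Om m\le|\Om| .
\end{equation}

On balls of radius $\ep$ these equations become, after rescaling, uniformly elliptic equations with bounded coefficients. The local $W^{2,p}$ estimates, up to the boundary, give an $N$ such that, for $r\ge0$,
\begin{equation}\label{C1}
\|R_\lambda r\|_{C^1(\bOm)}\le\ep^{-N}\Big(\|r\|+\int_\Om m\,r\Big),\qquad
m(x)\le\ep^{-N}\Big(1+\int_{\Om\cap B_\ep(x)}m\Big).
\end{equation}
A quadratic barrier and the Harnack inequality give
\begin{equation}\label{harn}
m\ge c\,\ep\quad\text{and}\quad\ep|Dm|\le Cm\qquad\text{where }\varrho\ge\ep .
\end{equation}

\begin{thm}\label{thm:green}
For each $\lambda\in[0,\infty)$, conditions \eqref{h1} and \eqref{h2} have a unique solution $h_\lambda$. As $\ep\to0$, we have $\ep\log m_\lambda\to h_\lambda$ locally uniformly in $\Om$, and $\ep\log m_\lambda\le h_\lambda+o(1)$ uniformly in $\Om$.
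\end{thm}

The proof uses auxiliary problems in which the recurrence is destroyed by a small absorption $k$.

\begin{lem}\label{lem:hit}
There is a modulus $\omega$ with the following property. Let $k,r\ge0$ be Lipschitz on $\bOm$, with $k>0$ on $\cM$. Let $\beta\in\{0,1\}$, with $r\not\equiv0$ if $\beta=0$, and let $z$ solve
\[
(\gamma-\cL_\ep+k/\ep)z=r/\ep+\beta\gamma\ \text{ in }\Om,\qquad z=\beta\ \text{ on }\pOm .
\]
Set $\varPhi:=V(\cdot,\supp r)$ if $\beta=0$, and $\varPhi:=\lambda\wedge V(\cdot,\supp r\cup\pOm)$ if $\beta=1$. Then
\[
\varPhi-o(1)\le-\ep\log z\le\varPhi+\omega(\|k\|)+o(1).
\]
The first inequality is uniform in $\Om$ and the second is locally uniform.
\end{lem}

\begin{proof}
The function $\varPhi$ is a subsolution for $H_0$. Given $\eta>0$, Lemma \ref{lem:smooth} provides a smooth $\phi$ with $\varPhi-3\eta<\phi<\varPhi-\eta$ and $H_0(x,D\phi)\le k-2c$. Then
\[
(\gamma-\cL_\ep+k/\ep)\,\e^{-\phi/\ep}\ge\frac c\ep\,\e^{-\phi/\ep}\ge\frac r\ep+\beta\gamma,
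\]
and $\e^{-\phi/\ep}\ge\beta$ on $\pOm$. Hence $z\le\e^{-\phi/\ep}$, which gives the first inequality.

For the second, note that $v:=-\ep\log z$ satisfies
\[
H_0(x,Dv)-\ep\tr[aD^2v]\le k+\ep\gamma .
\]
Quadratic barriers on balls of radius $\ep$ show that $z\ge c\,(r+\beta\ep\gamma)$ on compact subsets of $\Om\cap\{r>0\}$, and that $z\geq c\beta\ep\gamma$ on compact subsets of $\Om$. The weak Harnack inequality, applied along chains of such balls, then bounds $v$ from above locally in $\Om$. If $\beta=1$, comparison near $\pOm$ also gives $z\ge\e^{-K\varrho/\ep}-\e^{-K\varrho_0/\ep}$ for a large $K$ and a small $\varrho_0$.

Hence the upper relaxed limit $\bar v$ of $v$ satisfies $H_0(x,D\bar v)\le\|k\|$ in $\Om$, and $\bar v\le0$ on $\{r>0\}$. If $\beta=1$, we also have $\bar v\le\lambda$ in $\Om$ and $\bar v\le K\varrho$ near $\pOm$. By compactness, there is a modulus $\omega$ such that every function with $H_0(x,D\psi)\le s$ is within $\omega(s)/2$ of a subsolution for $H_0$. Therefore $\bar v\le\varPhi+\omega(\|k\|)$.
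\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
We begin with uniqueness. Let $h$ and $\tilde h$ be two solutions. By \eqref{h1} both are subsolutions for $H_0$, so $h-\tilde h$ is Lipschitz for $\delta_M$. By (A4), $(h-\tilde h)(\cM)$ is a compact null set.

Suppose that this set has a positive maximum. Then it misses an interval $[\alpha,\alpha']$ with $0<\alpha<\alpha'<\max_\cM(h-\tilde h)$. Take $A:=\cM\cap\{h-\tilde h>\alpha'\}$ in \eqref{h2}. On passing from $\tilde h$ to $h$, the left side increases by at least $\alpha'$ and the right side by at most $\alpha$. This is impossible. Hence $h\le\tilde h$ on $\cM$, and then everywhere by \eqref{h1}. By symmetry $h=\tilde h$.

Next we prove compactness. For a large $K$ and a small $\varrho_0$, the function $z:=1-\e^{-K(\varrho\wedge\varrho_0)/\ep}$ is a supersolution, and $-L_\ep z\ge\e^{-K\varrho/\ep}$ in $\{\varrho<\varrho_0\}$. By comparison and \eqref{dual},
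\[
\int_{\{\varrho<\delta\}}m\le C\e^{K\delta/\ep}\qquad\text{for }\delta<\varrho_0 .
\]
Together with \eqref{C1} and \eqref{harn}, this shows that every sequence of $\ep$'s has a subsequence along which $\ep\log m$ converges, in the sense of the theorem, to a Lipschitz function $h\ge0$ vanishing on $\pOm$. It remains to check that $h$ satisfies \eqref{h1} and \eqref{h2}.

Let $z$ be as in Lemma \ref{lem:hit} with $\beta=0$. Since $\ep z=R_\lambda(r-kz)$, \eqref{dual} gives
\[
\int m\,r=\int m\,kz+\ep\int z .
\]
We apply $\ep\log$ to both sides and use Lemma \ref{lem:hit}. Up to an error $\omega(\|k\|)$, we find
\[
\max_{\supp r}h=\max_{\supp k}\,(h-V(\cdot,\supp r))_+ .
\]
Letting $\|k\|\to0$, with $\supp k$ shrinking to $\cM$ and $\supp r$ to a point, we obtain \eqref{h1}.

Now let $\cM=A\cup A'$ be as in \eqref{h2}. Take Lipschitz functions $k_1,k_2\ge0$ which are positive on $A$ and $A'$ respectively. Let $q$ be the solution in Lemma \ref{lem:hit} for $k=k_1+k_2$, $r=k_1$ and $\beta=0$. Then $1-q$ is the solution for the same $k$, with $r=\ell+k_2$ and $\beta=1$. Since $\ep q=R_\lambda(k_1(1-q)-k_2q)$, we have
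\[
\int m\,k_1(1-q)=\int m\,k_2\,q+\ep\int q .
\]
We apply $\ep\log$ and Lemma \ref{lem:hit} again. Letting $\|k\|\to0$, with the supports of $k_1$ and $k_2$ shrinking to $A$ and $A'$, we obtain \eqref{h2}.
\end{proof}

We record some consequences. The function $h_\lambda$ is a subsolution for $H_0$. Taking $A=\cM$ in \eqref{h2} and using \eqref{h1}, we see that
\[
0\le h_\lambda\le\lambda\wedge V(\cdot,\varGamma).
\]
In particular $G_\lambda\subset\Om$, $\ell=0$ in $G_\lambda$, and $S_\lambda=\emptyset$ for $\lambda>\max V$.

Since $V(x,X(t;x))=0$ while the orbit is in $G_\lambda$, the function $h_\lambda$ is nondecreasing along the flow there. So, for a lake $O$ and $\delta>0$, the compact set $O\cap\{h_\lambda\ge\delta\}$ is forward invariant. It follows that
\begin{equation}\label{meet}
\text{every lake contains a point of }\cM .
\end{equation}

The next lemma explains why the limits are constant on the lakes.

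\begin{lem}\label{lem:flat}
Let $O$ be a lake of $G_\lambda$. Let $w^\ep$ be locally Lipschitz in $O$, with $w^\ep$ and $\ep Dw^\ep$ locally bounded uniformly in $\ep$. Assume that, for some bounded functions $r^\ep$,
\[
-L_\ep w^\ep+c\,(|Dw^\ep|^2\wedge|Dw^\ep|)\le r^\ep\quad\text{in the sense of distributions in }O .
\]
If $\delta>0$ and $\chi\in C_c^\infty(O;[0,1])$ equals $1$ near $O\cap\{h_\lambda\ge\delta\}$, then
\begin{equation}\label{test}
\int\big(c\,(|Dw^\ep|^2\wedge|Dw^\ep|)-r^\ep\big)\chi\,m_\lambda\le\e^{2\delta/\ep}.
\end{equation}
If moreover $r^\ep\le C\gamma$, the oscillation of $w^\ep$ over any compact subset of $O$ tends to $0$.
\end{lem}

\begin{proof}
In $O$ we have $L_\ep^*m=\gamma m-1$. By \eqref{harn}, $L_\ep^*(\chi m)-\chi(\gamma m-1)$ is bounded by $Cm$, and it is supported in $\{h_\lambda<\delta\}$. By \eqref{dual} and Theorem \ref{thm:green},
\[
\|L_\ep^*(\chi m)\|_{L^1}\le\e^{(\delta+o(1))/\ep}.
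\]
Testing the inequality with $\chi m$ gives \eqref{test}.

Let $O'\Subset O$ be a smooth connected domain, and choose $\delta$ with $h_\lambda\ge4\delta$ on $O'$. If $r^\ep\le C\gamma$, then \eqref{test} and \eqref{dual} give
\[
\int_{O'}|Dw^\ep|^2\wedge|Dw^\ep|\le\e^{-\delta/\ep}.
\]
Since $|Dw^\ep|\le C/\ep$, it follows that $Dw^\ep\to0$ in $L^{n+1}(O')$. Morrey's inequality completes the proof.
\end{proof}

\begin{prop}\label{prop:mono}
If $0\le\lambda\le\mu<\infty$, then $0\le h_\mu-h_\lambda\le\mu-\lambda$, and $h_\mu-h_\lambda$ is constant on each lake of $G_\lambda$. The sets $G_\lambda$ increase with $\lambda$, we have $S_\lambda=\{\varLambda\ge\lambda\}$, and $\cC\cap[\delta,\infty)$ is finite for every $\delta>0$.
\end{prop}

\begin{proof}
For a fixed Lipschitz function $r\ge0$, $r\not\equiv0$, it follows from \eqref{dual}, \eqref{C1} and Theorem \ref{thm:green} that
\begin{equation}\label{norm}
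\ep\log\|R_\lambda r\|\to\max_{\supp r}h_\lambda .
\end{equation}
The resolvent identity reads
\[
R_\mu=PR_\lambda,\qquad P:=I+(\e^{-\lambda/\ep}-\e^{-\mu/\ep})R_\mu .
\]
The operator $P-I$ preserves positivity, and $\|P\|\le\e^{(\mu-\lambda)/\ep}$. With \eqref{norm}, this gives the first claim.

Now let $r,r'\ge0$ have as supports two closed balls $B,B'$ in a lake $O$ of $G_\lambda$, and set $z:=R_\lambda r$. The function $w:=-\ep\log(1+z)$ is bounded. Its gradient is locally bounded by the Harnack inequality, and
\[
-L_\ep w+aDw\cdot Dw\le\ep\gamma\quad\text{in }O .
\]
Since $z$ attains its maximum in $B$, Lemma \ref{lem:flat} and \eqref{norm} give $\ep\log z\to\max_Bh_\lambda$ uniformly on $B'$. Hence
\[
R_\lambda r'\le\exp\Big(\frac{\max_{B'}h_\lambda-\max_Bh_\lambda+o(1)}\ep\Big)R_\lambda r
\]
on $B'$, and then in $\Om$ by the maximum principle. We apply $P$, use \eqref{norm} for $\mu$, and shrink the balls to points $y,y'\in O$. This yields $h_\mu(y')-h_\mu(y)\le h_\lambda(y')-h_\lambda(y)$. Equality follows by symmetry.

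The statements about $G_\lambda$ and $S_\lambda$ follow from the first claim. By the second, $\varLambda$ is constant on the intersection of $S_\delta$ with any lake of $G_\delta$. The compact set $S_\delta$ meets only finitely many of these lakes, so $\varLambda$ takes finitely many values on $S_\delta$.
\end{proof}

\section{Viscous subsolutions with exponentially small errors}\label{sec:cor}

Smoothing an element of $\cF_\lambda$ produces an error of order $\ep$ in the viscous equation. This is far too large for times of order $\e^{\lambda/\ep}$. We remove the error in two steps. A change of the dependent variable makes it exponentially small and places it outside the lakes. There the Green function is subexponential, so a linear corrector can absorb it.

\begin{prop}\label{prop:cor}
Let $\lambda\in[0,\infty)$, $\psi\in\cF_\lambda$ and $\eta>0$. Let $\zeta:\bOm\to[0,1]$ be Lipschitz, with $\supp\zeta\cap S_\lambda=\emptyset$. There are $\sigma>0$ and $\psi^\ep\in C^2(\bOm)$ such that $\|\psi^\ep-\psi\|\le\eta$, $\|D\psi^\ep\|\le C$ and
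\[
\cH_\ep[\psi^\ep]\le\e^{-(\lambda+\sigma)/\ep}-\e^{-(\lambda-\sigma)/\ep}\zeta\quad\text{in }\Om .
\]
\end{prop}

\begin{proof}
By \eqref{null}, $Z:=\psi(\cM)$ is a compact null set. By \eqref{meet}, it contains $\psi(G_\lambda)$. Let $J:=[\min\psi-1,\max\psi+1]$. Choose $\chi\in C_c^\infty(\R\setminus Z;[0,1])$ and $\kappa\in C^\infty(\R;[0,1])$ such that
\[
\kappa=1\ \text{ on }\supp\chi',\qquad \big|J\setminus\{\chi=1,\ \kappa=0\}\big|<\eta/4 .
\]
Let $\alpha:=1\wedge\frac\eta4\wedge\frac12\dist(\supp\chi,Z)$. Lemma \ref{lem:smooth}, with $k:=(\alpha-\dist(\psi,Z))_+$, gives a smooth $\phi$ with $\|\phi-\psi\|<\alpha$ and $H(x,D\phi)<k$. On the compact set $\varSigma:=\{\phi\in\supp\chi\}$ we have $\dist(\psi,Z)>\alpha$. Hence, for some $c>0$,
\begin{equation}\label{sigma}
H(x,D\phi)\le-2c\quad\text{and}\quad h_\lambda=0\qquad\text{on }\varSigma .
\end{equation}

For $s>0$ let $\varTheta$ be the primitive of $\chi\e^{-s\kappa/\ep}$ which fixes the left endpoint of $J$. Set $w:=\varTheta(\phi)$ and $\vartheta:=\varTheta'(\phi)\in[0,1]$. Then $\|w-\psi\|\le\eta/2$, and
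\[
\ep|\varTheta''|\le Cs\,\varTheta'+\ep\,\e^{-s/\ep}|\chi'|
\]
with $C$ independent of $s$. By convexity,
\[
H(x,\vartheta D\phi)\le\vartheta H(x,D\phi)-(1-\vartheta)\ell .
\]
We fix $s$ small and use \eqref{sigma} to obtain
\begin{equation}\label{w}
\cH_\ep[w]\le-c\,\vartheta-(1-\vartheta)\ell+r_0,\qquad r_0:=\e^{-s/\ep}|\chi'(\phi)| .
\end{equation}

Choose $\sigma>0$ with $4\sigma<s$ and, if $\zeta\not\equiv0$, with $4\sigma<\lambda-\max_{\supp\zeta}h_\lambda$. Set
\[
r:=2r_0+2\e^{-(\lambda-\sigma)/\ep}\zeta,\qquad z:=R_\lambda r\ge0 .
\]
Since $r_0$ is supported in $\varSigma$, Theorem \ref{thm:green} and \eqref{sigma} give $\|r\|+\int m\,r\le\e^{-2\sigma/\ep}$. By \eqref{C1},
\begin{equation}\label{z}
\|z\|_{C^1(\bOm)}\le\e^{-\sigma/\ep}.
\end{equation}

For a constant $K$ to be chosen, define
\[
\psi^\ep:=w-z+\frac K\ep z^2,\qquad \nu:=1-\frac{2K}\ep z\in[\tfrac12,1].
\]
The bounds on $\psi^\ep-\psi$ and $D\psi^\ep$ are clear. For bounded $p$ and $p'$, Taylor's formula gives
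\[
H(x,p-p')\le H(x,p)+b\cdot p'+C|p||p'|+C|p'|^2 .
\]
With $p=\vartheta D\phi$ and $p'=\nu Dz$, it follows that
\[
\cH_\ep[\psi^\ep]\le\cH_\ep[w]+\nu L_\ep z+C\vartheta|Dz|+C|Dz|^2-2K\,aDz\cdot Dz .
\]
Fix $K$ so that the sum of the last two terms is nonpositive. We have $L_\ep z=\gamma z+\ell z/\ep-r$, and \eqref{z} implies
\[
\ell z/\ep+C\vartheta|Dz|\le c\,\vartheta+(1-\vartheta)\ell .
\]
Combining these with \eqref{w} and \eqref{z}, we get
\[
\cH_\ep[\psi^\ep]\le r_0+\gamma z-\frac r2\le\e^{-(\lambda+\sigma)/\ep}-\e^{-(\lambda-\sigma)/\ep}\zeta .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:cont}
The map $\lambda\mapsto d_\lambda$ is nonincreasing and continuous from $[0,\infty)$ to $C(\bOm\times\bOm)$, and it is constant for $\lambda\ge\max V$.
\end{cor}

\begin{proof}
Only continuity needs proof. Since the $d_\lambda$ are equi-Lipschitz, pointwise continuity suffices.

By Proposition \ref{prop:mono}, $G_\lambda=\bigcup_{\mu<\lambda}G_\mu$ for $\lambda>0$. Hence a uniform limit of functions $\psi_\mu\in\cF_\mu$, as $\mu\uparrow\lambda$, belongs to $\cF_\lambda$. This gives left continuity.

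For right continuity, apply Proposition \ref{prop:cor} to $\psi\in\cF_\lambda$ with $\zeta=0$. A subsequence of $\psi^\ep$ converges uniformly to some $\tilde\psi\in\cF_0$ with $\|\tilde\psi-\psi\|\le\eta$. By \eqref{f} and Lemma \ref{lem:flat}, used at the level $\lambda+\sigma$, we have $\tilde\psi\in\cF_{\lambda+\sigma}$. Taking $\psi=d_\lambda(\cdot,y)$, we get $d_{\lambda+\sigma}(\cdot,y)\ge d_\lambda(\cdot,y)-2\eta$.
\end{proof}

\section{The lower bound}\label{sec:low}

\begin{thm}\label{thm:low}
If $\ep\log t_\ep\to\lambda\in(0,\infty]$, then $u^\ep(\cdot,t_\ep)\ge U(\cdot,\lambda)-o(1)$ uniformly on $\bOm$. Moreover $v^\ep\ge E_\infty-o(1)$ uniformly on $\bOm$.
\end{thm}

We use the maximality of $u^\ep$ as follows. Let $w$ be a continuous subsolution for $t>t_1$, with $w\le g$ on the lateral boundary and $w(\cdot,t_1)\le u^\ep(\cdot,t_1)$. The function equal to $u^\ep$ for $t\le t_1$ and to $w$ for $t>t_1$ is an upper semicontinuous subsolution. Hence $w\le u^\ep$ for $t\ge t_1$. Similarly $u^\ep(\cdot,0)=g$, since the function equal to $g$ at $t=0$ and to $\min g$ for $t>0$ is a subsolution.

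The following lemma passes from one time scale to a later one.

\begin{lem}\label{lem:step}
Let $0\le\mu<\lambda<\infty$, and set $t_1:=\e^{\mu/\ep}$ if $\mu>0$ and $t_1:=0$ if $\mu=0$. Let $\psi_1,\psi_2\in\cF_\lambda$ be such that
\[
\psi_1,\psi_2\le g\ \text{ on }\pOm,\qquad \psi_2\le\psi_1\ \text{ on }S_\lambda,\qquad u^\ep(\cdot,t_1)\ge\psi_1-o(1)\ \text{ on }\bOm .
\]
Then $u^\ep(\cdot,t_\ep)\ge\psi_2-o(1)$ on $\bOm$ whenever $\ep\log t_\ep\to\lambda$.
\end{lem}

\begin{proof}
Fix $\eta>0$. Choose $\zeta$ as in Proposition \ref{prop:cor}, equal to $1$ on $\{\psi_2\ge\psi_1+\eta\}$. Let $\psi_1^\ep$ and $\psi_2^\ep$ be given by that proposition for the pairs $(\psi_1,0)$ and $(\psi_2,\zeta)$, with a common $\sigma<\lambda-\mu$. For a large constant $M$ and $s:=t-t_1\ge0$, set
\[
w:=\max\Big\{\psi_1^\ep,\ \psi_2^\ep-4\eta-\big(M-\e^{-(\lambda-\sigma)/\ep}s\big)_+\Big\}-2\eta-\e^{-(\lambda+\sigma)/\ep}s .
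\]
Where $\zeta<1$, the first entry of the maximum is strictly larger than the second. So the second entry is active only where $\zeta=1$, and therefore $w$ is a subsolution of the equation in \eqref{par}.

We have $w\le g$ on the lateral boundary and $w(\cdot,t_1)\le\psi_1-\eta\le u^\ep(\cdot,t_1)$. Hence $u^\ep\ge w$ for $t\ge t_1$. Finally, $w(\cdot,t_\ep)\ge\psi_2-7\eta-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
It is immediate from \eqref{U} that $U(\cdot,\lambda)\in\cF_\lambda$, that $U(\cdot,\lambda)\le g$ on $\pOm$, and that $U(\cdot,0)\le g$ on $\bOm$. Moreover, for $\mu<\lambda$,
\begin{equation}\label{Umono}
U(\cdot,\lambda)\le U(\cdot,\mu)\ \text{ on }S_\lambda,\ \text{ and on all of }\bOm\text{ if }S_\lambda=S_\mu .
\end{equation}
Indeed $E_\lambda\le E_\mu$. For $I_\lambda$, add a trivial first link to a chain in the first case, and raise the level of its first link in the second.

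For $\lambda\in(0,\infty)$, let $e(\lambda)$ be the least $e\ge0$ such that $u^\ep(\cdot,t_\ep)\ge U(\cdot,\lambda)-e-o(1)$ whenever $\ep\log t_\ep\to\lambda$. Set $e(0):=0$. For $0\le\mu<\lambda$, the function
\[
\psi_1:=\min_{y\in\bOm}\big(d_\lambda(\cdot,y)+U(y,\mu)\big)-e(\mu)
\]
is the largest element of $\cF_\lambda$ below $U(\cdot,\mu)-e(\mu)$. It satisfies
\[
\psi_1\ge U(\cdot,\mu)-e(\mu)-\|d_\mu-d_\lambda\| .
\]
If $S_\lambda=S_\mu$, then also $\psi_1\ge U(\cdot,\lambda)-e(\mu)$, by \eqref{Umono}. We apply Lemma \ref{lem:step} with $\psi_2$ equal to $U(\cdot,\lambda)$ minus a constant, and use \eqref{Umono}. This gives
\[
e(\lambda)\le e(\mu)+\|d_\mu-d_\lambda\|,\qquad\text{and}\qquad e(\lambda)\le e(\mu)\ \text{ if }S_\lambda=S_\mu .
\]

Use these inequalities on $[0,\delta]$ and on the intervals of a partition of $[\delta,\lambda]$. By Proposition \ref{prop:mono}, the number of intervals on which $S_\mu$ changes is bounded independently of the partition. Refining the partition and using Corollary \ref{cor:cont}, we find $e(\lambda)\le\|d_0-d_\delta\|$. Letting $\delta\to0$, we get $e(\lambda)=0$.

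For the remaining claims, fix a finite $\lambda>\max V$. Then $S_\lambda=\emptyset$ and $E_\infty\in\cF_\lambda$. Proposition \ref{prop:cor}, with $\psi=E_\infty$ and $\zeta=1$, gives
\[
\cH_\ep[\psi^\ep]\le-\tfrac12\e^{-(\lambda-\sigma)/\ep}.
\]
By maximality, $v^\ep\ge\psi^\ep-\eta$ and, for a large $M$,
\[
u^\ep\ge\psi^\ep-\eta-\big(M-\tfrac12\e^{-(\lambda-\sigma)/\ep}t\big)_+ .
\]
Thus $v^\ep\ge E_\infty-2\eta$, and $u^\ep\ge E_\infty-2\eta$ for $t\ge\e^{\lambda/\ep}$.
\end{proof}

\section{The upper bound}\label{sec:up}

We first pass to a Hamiltonian of linear growth. Choose $p_0\ge1$ with $H(x,p)>1$ for $|p|\ge p_0$, and then $K>2\max_{\bOm}|b|$ with $|D_pH|\le K$ for $|p|\le p_0$. Set
\[
\tilde H(x,p):=\inf_{p'}\big(H(x,p')+K|p-p'|\big).
\]
Then $\tilde H\le H$, with equality for $|p|\le p_0$. The Hamiltonian $\tilde H$ is convex, coercive and Lipschitz. It has the same $\ell$, $b$ and first order subsolutions as $H$, and it satisfies \eqref{f}. We write $\tilde\cH_\ep$ for the corresponding viscous operator.

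With $\tilde H$ in place of $H$, problems \eqref{par} and \eqref{ell} have classical solutions $\tilde u^\ep$ and $\tilde v^\ep$, continuous up to the boundary. They dominate all subsolutions of the original problems. This shows, by Perron's argument, that $u^\ep$ and $v^\ep$ exist, and that
\[
u^\ep\le\tilde u^\ep,\qquad v^\ep\le\tilde v^\ep .
\]
Comparison with $\min g$ and $C+p_0x_1$ bounds $\tilde u^\ep$ and $\tilde v^\ep$ uniformly. By the interior estimates at scale $\ep$, the functions $\ep D\tilde v^\ep$ and $\ep D\tilde u^\ep$ are bounded on compact subsets of $\Om$, uniformly in $\ep$ and $t\ge1$.

For $x\in\Om$ and $\lambda\in(0,\infty]$, let $\bar u(x,\lambda)$ be the largest limit of $\tilde u^{\ep_j}(x_j,t_j)$ over all sequences with $\ep_j\to0$, $x_j\to x$ and $\ep_j\log t_j\to\lambda$.

\begin{thm}\label{thm:up}
If $\lambda\in(0,\infty]\setminus\cC$, then $\bar u(\cdot,\lambda)\le U(\cdot,\lambda)$ in $\Om$. The upper relaxed limit of $\tilde v^\ep$ is at most $E_\infty$ in $\Om$.
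\end{thm}

The proof rests on three lemmas. The first concerns a single time scale.

\begin{lem}\label{lem:lim}
Let $\mu\in(0,\infty)$. Let $w^\ep\in C(\bOm)$ be uniformly bounded, with $\ep Dw^\ep$ locally bounded uniformly in $\ep$, and $w^\ep\le g$ on $\pOm$. Assume that $\tilde\cH_\ep[w^\ep]\le C\e^{-\mu/\ep}$ in the viscosity sense and in the sense of distributions. Then the upper relaxed limit $\bar w$, along any sequence of $\ep$'s, agrees in $\Om$ with an element of $\cF_\mu$ which does not exceed $g$ on $\pOm$.
\end{lem}

\begin{proof}
By stability, $\bar w$ is a subsolution of $\tilde H(x,D\bar w)=0$ in $\Om$, and
\[
\min\{\tilde H(x,D\bar w),\ \bar w-g\}\le0\quad\text{on }\pOm
\]
in the viscosity sense. If $\bar w(y)>g(y)$ at some $y\in\pOm$, the test function $A|x-y|^2+A'\varrho(x)$, with $A'\gg A\gg1$, contradicts the coercivity of $\tilde H$. So $\bar w\le g$ on $\pOm$. By Lemma \ref{lem:flat}, $\bar w$ is constant on the lakes of $G_\mu$.
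\end{proof}

To apply this lemma to \eqref{par} we maximize over a time window. For $t_1\ge1$, $t_2\ge2t_1$ and a constant $M>1+\sup_\ep\operatorname{osc}\tilde u^\ep$, set
\begin{equation}\label{window}
w^\ep(x):=\max_{t_1\le t\le t_2}\Big\{\tilde u^\ep(x,t)-\frac{\ep t}{t_2}-M\Big(2-\frac t{t_1}\Big)_+\Big\}.
\end{equation}
Let $F^\ep$ be the closed set of those $x$ for which the maximum is attained at some $t\le2t_1$. The maximum is never attained at $t=t_1$, so the left time derivative is nonnegative at every maximum point. Consequently
\begin{equation}\label{windoweq}
\tilde\cH_\ep[w^\ep]\le-\frac\ep{t_2}+\frac M{t_1}\mathbf 1_{F^\ep}
\end{equation}
in the viscosity sense. Since $w^\ep$ is locally semiconvex, \eqref{windoweq} also holds a.e.\ and in the sense of distributions. Note that $w^\ep\le g$ on $\pOm$, and that $w^\ep\ge\tilde u^\ep(\cdot,t)-\ep$ for $t\in[2t_1,t_2]$.

Take a sequence $(\ep_j,x_j,t_j)$ that realizes $\bar u(x,\lambda)$, and use the window $[t_j/2,t_j]$. Lemma \ref{lem:lim} applies for every $\mu<\lambda$. Letting $\mu\uparrow\lambda$ and using Corollary \ref{cor:cont}, we get, for $x,y\in\Om$ and $\lambda\in(0,\infty]$,
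\begin{equation}\label{one}
\bar u(x,\lambda)\le E_\lambda(x),\qquad \bar u(x,\lambda)\le d_\lambda(x,y)+\bar u(y,\lambda).
\end{equation}

The second lemma says that the value in a well cannot increase before the well empties.

\begin{lem}\label{lem:wait}
If $0<\delta<\lambda<\varLambda(x)$, then $\bar u(x,\lambda)\le\bar u(x,\delta)$.
\end{lem}

\begin{proof}
Let $\tau>0$ be such that $(\lambda-\delta)/\tau$ is an integer, $4\tau\le\delta$ and $\lambda+3\tau\le\varLambda(x)$. Fix $\mu\in[\delta,\lambda]$, and let $O$ be the lake of $G_{\mu+3\tau}$ containing $x$. We claim that there is $y\in O$ with $h_\delta(y)\ge\delta/2$ such that
\begin{equation}\label{loss}
\bar u(x,\mu+\tau)\le\bar u(x,\mu)+d_\mu(x,y)+d_\mu(y,x).
\end{equation}

Work along a sequence that realizes $\bar u(x,\mu+\tau)$. Define $w^\ep$ by \eqref{window} with $t_1=\e^{\mu/\ep}$ and $t_2=\e^{(\mu+2\tau)/\ep}$. We apply \eqref{test} to \eqref{windoweq} in $O$, with $m=m_{\mu+3\tau}$ and a cutoff $\chi$ equal to $1$ near $O\cap\{h_{\mu+3\tau}\ge\tau/4\}$. This gives
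\[
\frac\ep{t_2}\int\chi m\le\frac M{t_1}\int_{F^\ep}\chi m+\e^{\tau/(2\ep)} .
\]
Since $h_{\mu+3\tau}(x)=\mu+3\tau$, the left side is at least $\e^{(\tau-o(1))/\ep}$. Hence
\[
\int_{F^\ep}\chi m\ge\e^{(\mu+\tau-o(1))/\ep}.
\]
By Theorem \ref{thm:green}, along a subsequence there are points $y_\ep\in F^\ep$ converging to some $y\in O$ with $h_{\mu+3\tau}(y)\ge\mu+\tau$. Proposition \ref{prop:mono} gives $h_\delta(y)\ge\delta-2\tau\ge\delta/2$. In particular $y\in G_\mu$.

Let $\bar w$ be the upper relaxed limit along this subsequence. By Lemma \ref{lem:flat} at the level $\mu$, the oscillation of $w^\ep$ near $y$ tends to $0$. Since $y_\ep\in F^\ep$, it follows that
\[
\bar w(y)=\limsup w^\ep(y_\ep)\le\bar u(y,\mu).
\]
Lemma \ref{lem:lim} and \eqref{one} now yield
\[
\bar u(x,\mu+\tau)\le\bar w(x)\le d_\mu(x,y)+\bar u(y,\mu)\le d_\mu(x,y)+d_\mu(y,x)+\bar u(x,\mu),
\]
which is \eqref{loss}.

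The compact set $\{h_\delta\ge\delta/2\}$, which contains $x$ and $y$, meets a finite number $N$ of lakes of $G_\delta$. For $\mu\ge\delta$, call two of these lakes equivalent if they lie in the same lake of $G_\mu$. This equivalence relation increases with $\mu$, so it changes at most $N$ times. If it is the same at $\mu$ and at $\mu+3\tau$, then $d_\mu(x,y)=d_\mu(y,x)=0$. In any case, both distances are at most $\|d_\mu-d_{\mu+3\tau}\|$, because $x,y\in O$.

Summing \eqref{loss} over $\mu=\delta,\delta+\tau,\dots,\lambda-\tau$, we obtain
\[
\bar u(x,\lambda)\le\bar u(x,\delta)+6N\sup_{\delta\le\mu\le\lambda}\|d_\mu-d_{\mu+3\tau}\| .
\]
The last term tends to $0$ with $\tau$, by Corollary \ref{cor:cont}.
\end{proof}

The third lemma connects the exponential time scales with the initial data.

\begin{lem}\label{lem:init}
If $0<\lambda<\varLambda(x)$, then $\bar u(x,\lambda)\le U(x,0)$.
\end{lem}

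\begin{proof}
Fix $\delta\in(0,\varLambda(x))$ and $\eta>0$. Let $O$ be the lake of $G_\delta$ containing $x$, and set
\[
Y:=O\cap\{h_\delta\ge\delta/2\},\qquad U_Y:=\max_YU(\cdot,0).
\]
The set $Y$ is compact and forward invariant, and $x$ lies in its interior.

We first find a time $T$ at which $\tilde u^\ep$ is almost below $U_Y$ on $Y$. The upper relaxed limit $u^0$ of $\tilde u^\ep$ on bounded time intervals is a subsolution of $u_t+\tilde H(x,Du)=0$, with $u^0(\cdot,0)\le g$ in $\Om$. Let $L(x,\xi):=\sup_p(-p\cdot\xi-H(x,p))$. The Lagrangian of $\tilde H$ equals $L$ for $|\xi|\le K$ and is infinite otherwise. Therefore
\[
u^0(\xi(0),T)\le g(\xi(T))+\int_0^TL(\xi,\dot\xi)\,dt
\]
for every path $\xi$ in $\Om$ with speed at most $K$. Moreover $d_0$ is the infimum of the action over such paths. By compactness, there is $T_0$ such that each $y'\in Y$ is the starting point of such a path, of duration $T'\le T_0$, whose action plus final value of $g$ is at most $U_Y+\eta$.

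Given $y\in Y$ and a large $T$, take $y':=X(T;y)\in Y$. Run through the orbit from $y$ to $y'$ in time $T-T'$, and then follow the above path. In $Y$ we have $L(x,\xi)\le C|\xi-b(x)|^2$ for $\xi$ near $b(x)$, so the first part has action at most $CT_0^2/T$. Hence we can fix $T$ such that
\[
\tilde u^\ep(\cdot,T)\le U_Y+3\eta\quad\text{on }Y .
\]

Next we propagate this bound to exponential times. In $O$ we have $\ell=0$, and so $\tilde u^\ep_t\le L_\ep\tilde u^\ep$. Apply Proposition \ref{prop:cor} to the Hamiltonian $H_0$, at level $0$, with $\psi=h_\delta$, $\zeta=0$ and accuracy $\eta'>0$. It gives $\sigma>0$ and $\psi^\ep$ with $\|\psi^\ep-h_\delta\|\le\eta'$ and $-L_\ep\psi^\ep\le\e^{-\sigma/\ep}$ in $O$. The function
\[
W:=U_Y+3\eta+A\big(\delta+\eta'-\psi^\ep+\e^{-\sigma/\ep}t\big)
\]
satisfies $W_t\ge L_\ep W$ in $O$. Since $h_\delta=\delta/2$ on $\partial Y$, we can choose $A$, independent of $\eta'$, so that $W\ge\tilde u^\ep$ on $\partial Y\times[T,\infty)$. Also $W\ge\tilde u^\ep$ on $Y\times\{T\}$. By the maximum principle, $\tilde u^\ep\le W$ on $Y\times[T,\infty)$.

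As $h_\delta(x)=\delta$, this gives $\bar u(x,\mu)\le U_Y+3\eta+2A\eta'$ for $0<\mu<\sigma$. By Lemma \ref{lem:wait}, the same bound holds for $\bar u(x,\lambda)$. Finally, $d_\delta(\cdot,x)=0$ on $Y$, and so
\[
U_Y\le U(x,0)+\|d_0-d_\delta\| .
\]
We conclude by letting $\eta'$, $\eta$ and $\delta$ tend to $0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
The claim about $\tilde v^\ep$ is Lemma \ref{lem:lim} with $\mu>\max V$. In view of \eqref{one}, it remains to show that $\bar u(x,\lambda)\le I_\lambda(x)$ for finite $\lambda\notin\cC$.

Take a chain as in \eqref{U}, and let $J$ be the last index with $\lambda_J>0$. For a small $s>0$, set $\mu_1:=\lambda$ and $\mu_j:=(1-s)\lambda_j$ for $2\le j\le J$. Then $\mu_j<\varLambda(y_j)$ for all $j\le J$; for $j=1$ this is because $\lambda\notin\cC$. We use the second inequality in \eqref{one} and Lemma \ref{lem:wait} alternately, and then Lemma \ref{lem:init} at $y_J$. This gives
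\[
\bar u(x,\lambda)\le\sum_{j=1}^Jd_{\mu_j}(y_{j-1},y_j)+U(y_J,0).
\]
Moreover $U(y_J,0)\le\sum_{j>J}d_0(y_{j-1},y_j)+g(y_N)$. We let $s\to0$, using Corollary \ref{cor:cont}, and take the infimum over all chains.
\end{proof}

\section{The proof of the main theorem}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about $\cC$ follow from Proposition \ref{prop:mono} and the bound $\varLambda\le\max V$.

The functions $U(\cdot,\lambda)$ are continuous, and $u^\ep\le\tilde u^\ep$, $v^\ep\le\tilde v^\ep$. Hence Theorem \ref{thm:up} gives the upper bounds in (i) and (ii), locally uniformly in $\Om$. Theorem \ref{thm:low} gives the matching lower bounds.

Finally, $E_\infty$ belongs to $\cF_\infty$ and does not exceed $g$ on $\pOm$. Any $\psi\in\cF_\infty$ with $\psi\le g$ on $\pOm$ satisfies $\psi\le d_\infty(\cdot,y)+g(y)$ for all $y\in\pOm$. So $E_\infty$ is the largest such function.
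\end{proof}

\section{Appendix: The zero length condition in low dimensions}

Parts (b) and (c) of Proposition \ref{prop:sard} are proved for manifolds without boundary in \cite{FFR}, following Mather \cite{Ma}. We adapt the argument to paths constrained to $\bOm$. It relies on the following form of Ferry's lemma \cite[Appendix A.1]{FFR}.

\begin{lem}\label{lem:ferry}
Let $\varPsi$ map a set $E\subset\R^k$ into a pseudo-metric space $(Z,d)$. Assume that $d(\varPsi(x),\varPsi(y))\le C|x-y|^p$ for all $x,y\in E$, where $p>1$. Then $\varPsi(E)$ has zero $(k/p)$-dimensional Hausdorff measure.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:sard}]
Case (a) is clear. In a minimal set every forward orbit is dense, and $V$ is continuous. Hence
\begin{equation}\label{orbit}
\delta_M(x,X(t;x))=0\quad\text{for all }x\in\cM,\ t\in\R .
\end{equation}

Let $x,y\in\cM$, with $r:=|x-y|$ small, and set
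\[
\xi(t):=(1-t)X(t;x)+tX(t;y),\qquad 0\le t\le1 .
\]
Then $|\dot\xi-b(\xi)|\le Cr$. Let $\rho$ be a $C^2$ defining function of $\Om$, negative inside. Along the two orbits we have $\rho\le0$ and $\ell=0$, so $\rho(\xi)\le Cr^2$ and $|\ell(\xi)|\le Cr^2$. For a suitable constant $C'$, the path $\xi-C'r^2D\rho(\xi)$ therefore lies in $\bOm$ and has action $O(r^2)$. Its endpoints are within $O(r^2)$ of $x$ and $X(1;y)$. Since $V$ is Lipschitz, \eqref{orbit} gives
\begin{equation}\label{quad}
\delta_M(x,y)\le C|x-y|^2\quad\text{on }\cM .
\end{equation}
Lemma \ref{lem:ferry} now proves (b).

Let $n=3$ and $H\in C^4$. By \eqref{quad} and Lemma \ref{lem:ferry}, the intersection of $\cM$ with any $C^1$ surface has zero length for $\delta_M$. This takes care of three parts of $\cM$. The first is $\cM\cap\pOm$. The second is the set where $b\ne0$: each of its orbits meets one of countably many transversal discs, and \eqref{orbit} applies. The third is the set of interior zeros of $b$ at which $Db\ne0$ or $D^2\ell\ne0$. There $b$ and $D\ell$ vanish, so this set is locally contained in a $C^1$ surface.

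At the remaining points of $\cM$, the functions $b$, $Db$, $\ell$, $D\ell$ and $D^2\ell$ vanish. So does $D^3\ell$, because $\ell\ge0$. Let $x,y$ be two such points in a ball contained in $\Om$, and let $r:=|x-y|$. On the segment joining them, $|b|\le Cr^2$ and $\ell\le Cr^4$. Running through this segment at speed $r^2$ gives $\delta_M(x,y)\le Cr^3$. Lemma \ref{lem:ferry}, with $k=p=3$, completes the proof.
\end{proof}

\end{document}
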